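# Affine involutions and a positroid stratification of the spinor variety

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marberg used orthogonal Hecke words to define symmetric functions $GP^{\mathsf O}_y$ indexed by involutions, and asked for their geometric meaning. We answer this question by constructing an analogue of the positroid stratification for the spinor variety $OG(n,2n+1)$. The strata are indexed by bounded affine involutions. Their closures are Cohen–Macaulay linear sections, and are normal with rational singularities whenever the involution has a fixed point. We show that their $K$-theory classes are given by an affine extension of $GP^{\mathsf O}_y$. Restricting to one chart gives varieties of pairs (skew-symmetric matrix, vector) whose $K$-polynomials are the involution Grothendieck polynomials.

## 1 Introduction

### 1.1 Orthogonal Hecke words

Fix $n\ge2$ and let $N=2n$. Write $\tilde S_N$ for the affine symmetric group, with generators $s_i$ for $i\in\mathbb Z/N$ and Bruhat order $\le$. For an involution $z\in\tilde S_N$, let $z\rtimes s_i$ be $zs_i$ if $z$ and $s_i$ commute, and $s_izs_i$ otherwise. Let $\hat\ell(z)=\frac12(\ell(z)+\kappa(z))$, where $\kappa(z)$ counts the 2-cycles of $z$ modulo $N$.

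Let $\mathcal M$ be the free $\mathbb Z[\beta]$-module with a basis element $M_z$ for each involution. Define
$$M_zU_i=\begin{cases}M_{z\rtimes s_i}&\text{if }z(i)<z(i+1),\\ \beta M_z&\text{if }z(i)>z(i+1).\end{cases}$$
These operators satisfy the braid relations and $U_i^2=\beta U_i$. A word $\mathbf i=i_1\cdots i_l$ is an *orthogonal Hecke word* for $z$ if $M_1U_{i_1}\cdots U_{i_l}=\beta^{l-\hat\ell(z)}M_z$. In this case we write $\delta(\mathbf i)=z$.

For $J\subsetneq\mathbb Z/N$, let $U_J$ be the product of the $U_j$ for $j\in J$, with $U_{j+1}$ to the left of $U_j$ whenever both occur. Set $B(x)=\sum_{J}x^{|J|}U_J$.

**Definition 1.1.** The symmetric functions $GP^{\mathsf O}_z$ are defined by $M_1B(x_1)B(x_2)\cdots=\sum_zGP^{\mathsf O}_z\,M_z$.

When $z$ is a finite permutation, this is the function of [Mar, §1.4]. When $\beta=0$, it is the affine involution Stanley symmetric function of [MZ]. Marberg expanded the finite functions in the $K$-theoretic Schur $P$-functions $GP_\lambda$ of [IN]. He noted that they do not come from the $K$-theory classes of $\mathrm O_n$-orbit closures, and asked what they represent.

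### 1.2 The spinor variety

Let $\Bbbk$ be an algebraically closed field. Let $V=\Bbbk^{N+1}$ have basis $e_1,\dots,e_N,e_*$ and dual basis $\xi_1,\dots,\xi_N,\eta$, with indices read modulo $N$. The *spinor variety* $X=OG(n,2n+1)$ consists of the $n$-dimensional subspaces $E\subset V$ on which
$$Q=\xi_1\xi_{n+1}+\xi_2\xi_{n+2}+\dots+\xi_n\xi_{2n}-\eta^2$$
vanishes. The functions $\xi_i|_E$ span $E^*$, so we may define
$$z_E(i)=-n+\min\bigl\{j\ge i:\ \xi_i|_E\in\operatorname{span}(\xi_{i+1}|_E,\dots,\xi_j|_E)\bigr\}.$$
An involution $z\in\tilde S_N$ is *bounded* if $|z(i)-i|\le n$ for all $i$. For such $z$, define reduced subschemes
$$X_z^\circ=\{E:z_E=z\}\qquad\text{and}\qquad X_z=\{E:z_E\ge z\}.$$

**Theorem 1.2.** Each $z_E$ is a bounded involution. If $z$ is any bounded involution, then:

(a) $X_z^\circ$ is nonempty and its closure is $X_z$.

(b) $X_z$ is Cohen–Macaulay of pure codimension $\hat\ell(z)$. It is cut out of $X$ as a scheme by the vanishing of spinor coordinates.

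(c) If $z$ has a fixed point, then $X_z^\circ$ is smooth and $X_z$ is irreducible and normal. Moreover, $X_z$ has rational singularities in characteristic zero and is strongly $F$-regular in positive characteristic.

The hypothesis in (c) cannot be dropped; see Example 3.6.

### 1.3 $K$-theory classes

From now on $\beta=-1$. Using the splitting principle, write the tautological bundle on $X$ as $\mathcal E=L_1+\dots+L_n$, and let $p_r(\mathcal E)=\sum_j(1-[L_j])^r$. Let $\phi$ be the ring homomorphism from symmetric power series to $K(X)\otimes\mathbb Q$ that sends the power sum $p_r$ to $\frac12p_r(\mathcal E)$. This extends the map of Ikeda and Naruse: $\phi(GP_\lambda)$ is the Schubert class $[\mathcal O_{\Omega_\lambda}]$ if $\lambda_1\le n$, and is zero otherwise (see §5.3).

**Theorem 1.3.** If $z$ is a bounded involution then $[\mathcal O_{X_z}]=\phi(GP^{\mathsf O}_z)$.

**Corollary 1.4.** If $z$ is a bounded involution with a fixed point, then
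$$\phi(GP^{\mathsf O}_z)=\sum_\lambda(-1)^{|\lambda|-\hat\ell(z)}\,b_{z\lambda}\,[\mathcal O_{\Omega_\lambda}]$$
for nonnegative integers $b_{z\lambda}$.

For finite $z$, these integers are the tableau counts of [Mar, §1.4]. We do not give a combinatorial rule for them in the affine case.

### 1.4 Finite involutions

Consider pairs $(\omega,v)$, where $\omega$ is an alternating $n\times n$ matrix and $v\in\Bbbk^n$. Write $A_{[a][b]}$ for the upper left $a\times b$ corner of a matrix $A$. For an involution $y\in S_n$, viewed as a permutation matrix, let
$$Z_y=\bigl\{(\omega,v):\ \operatorname{rank}(\omega+vv^T)_{[a][b]}\le\operatorname{rank}y_{[a][b]}\text{ for }1\le a\le b\le n\bigr\}.$$
The *involution Grothendieck polynomial* of $y$ is $\hat{\mathfrak G}_y=\sum_\pi\beta^{\ell(\pi)-\hat\ell(y)}\mathfrak G_\pi$, where $\pi$ ranges over the Hecke atoms of $y$ [MP2, §4]. Its stable limit is $GP^{\mathsf O}_y$.

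**Theorem 1.5.** The variety $Z_y$ is irreducible, normal and Cohen–Macaulay, and its $K$-polynomial is $\hat{\mathfrak G}_y$. Its closure in $X$ is $X_y$, which has class $\phi(GP^{\mathsf O}_y)$.

As $n$ grows, these classes determine $GP^{\mathsf O}_y$, so this answers Marberg's question. The absence of a direct geometric interpretation of $\hat{\mathfrak G}_y$ was noted again recently in [Ch, Appendix A].

Our model is the positroid stratification of Postnikov [Po] and Knutson, Lam and Speyer [KLS], whose $K$-theory classes were computed by He and Lam [HL]. Indeed, our strata are the preimages of positroid strata under the map $X\to\mathrm{Gr}(n,2n)$ that forgets $\eta$. Pawlowski [Pa] realized the cohomological functions, multiplied by $2^{\kappa(y)}$, in the Lagrangian Grassmannian. Shevchenko [Sh] used affine involutions to index the cells of a totally nonnegative Lagrangian Grassmannian. The symplectic analogue of Theorem 1.5 is due to Marberg and Pawlowski [MP1, MP3]. Our degenerations follow Snider's treatment of positroid charts [Sn] and the method of Knutson [Kn] and Seccia [Se]. In one chart they produce the involution pipe dreams of [HMP].

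Section 2 collects facts about involutions and subwords. Section 3 degenerates the strata and proves parts (a) and (b) of Theorem 1.2. Section 4 proves part (c). Section 5 computes the $K$-theory classes.

## 2 Preliminaries

### 2.1 Affine involutions

For $w\in\tilde S_N$ let $\nu_w(a,b)=|\{i>b:w(i)\le a\}|$. Then $u\le w$ if and only if $\nu_u\le\nu_w$ [BB, Theorem 8.3.7], and
$$\nu_{w^{-1}}(b,a)=\nu_w(a,b)+b-a.\tag{2.1}$$
To compare two involutions it therefore suffices to consider $a\le b$. An involution $z$ is bounded if and only if $\nu_z(a,a+n)=0$ for all $a$. The bounded involutions thus form a lower order ideal, and they satisfy $\nu_z(a,b)\le\max(0,n-b+a)$.

The Bruhat order on involutions is graded by $\hat\ell$ and has the *lifting property* [Hu]:
$$z\le\max(w,w\rtimes s_i)\iff\min(z,z\rtimes s_i)\le w.$$
By induction, $z\le\delta(\mathbf i)$ if and only if $\mathbf i$ has a subword of length $\hat\ell(z)$ that is an orthogonal Hecke word for $z$.

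**Lemma 2.1.** Let $g=b-a\ge0$ and $1\le m\le n-g$. Let $z(a,b;m)$ be the product of the reflections $(a-m+j,\,b+j)$ for $1\le j\le m$. This involution has $\hat\ell$ equal to $\gamma(g,m):=mg+\binom{m+1}2$. An involution $w$ satisfies $\nu_w(a,b)\ge m$ if and only if $w\ge z(a,b;m)$.

*Proof.* The interval $[a-m+1,b+m]$ is disjoint from its translates by multiples of $N$. Hence $\ell=m^2+2mg$ and $\kappa=m$. For $a'\le b'$, the value of $\nu$ for this involution is the maximum of $0$ and the numbers
$$m-\max(0,a+kN-a')-\max(0,b'-b-kN),\qquad k\in\mathbb Z.$$
Every $w$ with $\nu_w(a,b)\ge m$ satisfies these lower bounds. $\square$

**Lemma 2.2.** Let $\nu=\nu_w$ for an involution $w$.

(a) $\nu(a,a)\ge m$ and $\nu(a+1,a+1)\ge m$ if and only if $\nu(a,a+1)\ge m$.

(b) Suppose $b-a\ge2$. Then $\nu(a+1,b)\ge m$ and $\nu(a,b-1)\ge m$ if and only if $\nu(a,b)\ge m$ or $\nu(a+1,b-1)\ge m+1$.

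*Proof.* The "if" directions are immediate. Conversely, suppose $\nu(a+1,b)$ and $\nu(a,b-1)$ are at least $m$ while $\nu(a,b)<m$. Then $\nu(a,b)=m-1$, $w(a+1)>b$ and $w(b)\le a$. This is impossible if $b=a+1$, and otherwise gives $\nu(a+1,b-1)=m+1$. $\square$

A *transversal* is a set $S\subset\mathbb Z$ containing exactly one of $i$ and $i+n$ for each $i$. Define $z_S(i)=i+n$ for $i\in S$ and $z_S(i)=i-n$ otherwise.

**Lemma 2.3.** Every bounded involution lies below some $z_S$.

*Proof.* Let $z$ be a maximal bounded involution. The set $P=\{i:|z(i)-i|<n\}$ is stable under $z$ and under translation by $n$. Suppose it is nonempty, and identify it with $\mathbb Z$ in increasing order. Then $z|_P$ is an involution with period $2n'$ whose displacements are all less than $n'$.

This involution has an ascent $i$, and the displacements of $z|_P\rtimes s_i$ are at most $n'$. Restoring the cycles outside $P$ gives a bounded involution with larger $\nu$, a contradiction. So $P$ is empty and $z$ is some $z_S$. $\square$

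### 2.2 Subword arrangements

Let $\mathbf i$ be a word of length $l$. For $D\subset[l]$, write $\delta(D)$ for $\delta$ of the corresponding subword, and let $L_D\subset\mathbb A^l$ be the subspace where the coordinates in $D$ vanish. Set
$$\Delta(\mathbf i,z)=\bigcup_{\delta(D)\ge z}L_D.$$
Its components are the $L_D$ with $\delta(D)=z$ and $|D|=\hat\ell(z)$. The next lemma adapts [KM]. We write $h_i(t)=1+tU_i$.

**Lemma 2.4.**

(a) If $\Delta(\mathbf i,z)$ is nonempty then it is Cohen–Macaulay.

(b) Suppose a torus acts so that the $b$th coordinate hyperplane has $K$-polynomial $t_b$. Then the $K$-polynomial of $\Delta(\mathbf i,z)$ is the coefficient of $M_z$ in $M_1h_{i_1}(t_1)\cdots h_{i_l}(t_l)$.

(c) If $\delta(D)>z$ and $|D|=\hat\ell(z)+1$, then $L_D$ lies in exactly one component of $\Delta(\mathbf i,z)$.

*Proof.* Write $\mathbf i=\mathbf i'i$ and use the lifting property. If $i$ is an ascent of $z$ then $\Delta(\mathbf i,z)=\Delta(\mathbf i',z)\times\mathbb A^1$. Otherwise $\Delta(\mathbf i,z)$ is the union of $\Delta(\mathbf i',z)\times\mathbb A^1$ and $\Delta(\mathbf i',z\rtimes s_i)\times0$. When both are nonempty they have the same dimension, and they meet in $\Delta(\mathbf i',z)\times0$, which has dimension one less. Part (a) follows by induction.

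If $w<w\rtimes s_i$, then $h_i(1)$ sends $M_w$ to $M_w+M_{w\rtimes s_i}$ and kills $M_{w\rtimes s_i}$. The lifting property therefore gives $M_1\prod_{b\in D}h_{i_b}(1)=\sum_{z\le\delta(D)}M_z$. In other words,
$$\sum_{D'\subset D,\ \delta(D')=z}(-1)^{|D'|-\hat\ell(z)}=\begin{cases}1&\text{if }z\le\delta(D),\\0&\text{otherwise.}\end{cases}$$
This implies (c). The $K$-polynomial in (b) is $\sum_{\delta(D)\ge z}\prod_{b\in D}t_b\prod_{b\notin D}(1-t_b)$, so (b) follows by Möbius inversion. $\square$

## 3 The stratification

### 3.1 Rank conditions

For $I\subset\mathbb Z$, let $V_I$ be the span of the $e_i$ with $i\in I$.

**Proposition 3.1.** If $E\in X$ then $z_E$ is a bounded involution. For $a\le b\le a+n$ we have $\nu_{z_E}(a,b)=\dim(E\cap V_I)$, where $I=[b+n+1,a+N]$.

*Proof.* Let $\nu=\nu_{z_E}$. By the corresponding facts for positroids [KLS, §3], $z_E$ lies in $\tilde S_N$ and has displacements at most $n$. Moreover, $\nu(a,b)$ is the dimension of the space of linear relations among $\xi_{b+1},\dots,\xi_{a+n}$ on $E$.

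Let $g=b-a\in[0,n]$. These relations correspond to the vectors in $V_I$ orthogonal to $E$. Since $Q$ vanishes on $V_I$ and $E$ is maximal, such vectors lie in $E$. This proves the formula for $\nu(a,b)$.

Next consider the $n+g$ functions $\xi_{a+1},\dots,\xi_{b+n}$, whose indices form the complement of $I$ modulo $N$. A vector of $E$ killed by all of them has $Q=-\eta^2=0$, so their common kernel on $E$ is $E\cap V_I$. Hence $\nu(b,a)=g+\nu(a,b)$. The same identity holds for $g>n$, when $\nu(a,b)=0$ and $\nu(b,a)=g$. By (2.1), $z_E$ is an involution. $\square$

For $a\le b$ let $\Omega(a,b;m)=\{E:\nu_{z_E}(a,b)\ge m\}$. If $g=b-a$ and $1\le m\le n-g$, this is an irreducible Schubert variety with partition $(g+m,\dots,g+1)$ and codimension $\gamma(g,m)$. For larger $m\ge1$ it is empty. We have
$$X_z=\bigcap_{a\le b}\Omega\bigl(a,b;\nu_z(a,b)\bigr).\tag{3.1}$$

### 3.2 Charts

Fix a transversal $S$. Let $\mathcal U_S\subset X$ be the open set where the $\xi_a$ for $a\in S/N\mathbb Z$ form a basis of $E^*$. These charts cover $X$. On $E\in\mathcal U_S$ we can write
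$$\eta=\sum_av_a\xi_a\qquad\text{and}\qquad\xi_{a+n}=\sum_bA_{ab}\xi_b.$$
The form $Q$ vanishes exactly when $A=\omega+vv^T$ with $\omega$ alternating. So $\mathcal U_S$ is an affine space with coordinates $(\omega,v)$ and origin $V_S$.

Let $F\subset S$ be a set of elements distinct modulo $N$. Let $\operatorname{Pf}(F)$ be the Pfaffian of $\omega_F$ if $|F|$ is even, and the Pfaffian of $\omega_F$ bordered by $v_F$ if $|F|$ is odd. These are the spinor coordinates. We have
$$\det A_F=\operatorname{Pf}(F)^2\qquad\text{and}\qquad\operatorname{rank}A_F=\operatorname{rank}(v_F\,|\,\omega_F).\tag{3.2}$$
The first identity is classical. For the second, it suffices to solve $A_Fu=v_F$. If $v_F=\omega_Fu$, then $v_F^Tu=0$ and $u$ is a solution. Otherwise take $u\in\ker\omega_F$ with $v_F^Tu=1$.

List $S$ as $\cdots<a_0<a_1<\cdots$, so that $a_{j+n}=a_j+N$. For $i\in\mathbb Z$ write
$$F_i=S\cap[i-n+1,i]=\{a_j:l_i\le j\le r_i\},$$
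where $r_i$ is the largest $j$ with $a_j\le i$ and $l_i=r_{i-n}+1$. When $i$ increases by one, exactly one of $l_i,r_i$ increases by one. So $l_i+r_i=i+\epsilon$ for a constant $\epsilon$. Set $P_i=\operatorname{Pf}(F_i)$. By (3.2), its zero set is $\Omega(i,i;1)\cap\mathcal U_S$.

A *box* is a pair $(j,k)$ with $j\le k$ and $a_k-a_j<n$, taken modulo $(n,n)$. Its *variable* is $v_{a_j}$ if $j=k$ and $\omega_{a_ja_k}$ otherwise. Each coordinate of $\mathcal U_S$ is the variable of exactly one box. The *height* of the box is $k-j$, and its *letter* is $j+k-\epsilon\in\mathbb Z/N$. The boxes with letter $i$ are $(l_i,r_i),(l_i+1,r_i-1),\dots$.

Let $\mathbf i_S$ list the letters of all boxes in order of increasing height. Letters of boxes with the same height commute, so ties do not matter.

**Lemma 3.2.** We have $\delta(\mathbf i_S)=z_S$.

*Proof.* The boxes $(j,j)$ create 2-cycles with left end $2j-\epsilon$ and right end $2j-\epsilon+1$. Call this cycle $j$. We claim that each later box $(j,k)$ moves the right end of cycle $j$ past the left end of cycle $k$.

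By induction, when $(j,k)$ is reached these two ends have each moved $k-j-1$ steps toward one another. They are then at $j+k-\epsilon$ and $j+k-\epsilon+1$, so the letter of $(j,k)$ is an ascent and exchanges them.

At the end, the left end of cycle $k$ is at $k+l_{a_k}-\epsilon=a_k$. The right end of cycle $j$ is at $j+r_{a_j+n-1}+1-\epsilon=a_j+n$. $\square$

Give the variable of $(j,k)$ the weight $(k-j)^2$, and refine this to a term order. The terms of $\operatorname{Pf}(F)$ for $F\subset F_i$ correspond to involutions of $F$ with at most one fixed point. By the rearrangement inequality, the unique heaviest term comes from the order-reversing involution. In particular,
$$\operatorname{in}(P_i)\text{ is the product of the variables with letter }i.\tag{3.3}$$
Thus $f=P_1P_2\cdots P_N$ is homogeneous, and its initial term is the product of all the variables.

### 3.3 Gröbner degenerations

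Let $\mathcal Y$ be the smallest family of closed subsets of $\mathcal U_S$ that contains $\{f=0\}$ and is closed under unions, intersections and taking irreducible components. Write $\operatorname{in}Y$ for the scheme defined by the initial ideal of $I(Y)$. We use the following theorem, which holds over any field for any homogeneous $f$ whose initial term is the product of all the variables.

**Theorem 3.3** (Knutson [Kn], Seccia [Se]). If $Y,Y'\in\mathcal Y$, then $\operatorname{in}Y$ and the scheme-theoretic intersection $Y\cap Y'$ are reduced, and
$$\operatorname{in}(Y\cap Y')=\operatorname{in}Y\cap\operatorname{in}Y',\qquad\operatorname{in}(Y\cup Y')=\operatorname{in}Y\cup\operatorname{in}Y'.$$
In characteristic $p$, there is a Frobenius splitting of $\mathcal U_S$ compatible with every $Y\in\mathcal Y$.

In the rest of this section, we intersect subsets of $X$ with $\mathcal U_S$ without comment. Let $\Delta(a,b;m)$ be the union of the $L_D$ with $\nu_{\delta(D)}(a,b)\ge m$, where $D$ ranges over sets of boxes. Every $\delta(D)$ is bounded by Lemma 3.2, so this is empty if $m>n-b+a$. Otherwise it equals $\Delta(\mathbf i_S,z(a,b;m))$ by Lemma 2.1.

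One case needs a direct computation.

**Lemma 3.4.** We have $\operatorname{in}\Omega(i,i;2)=\Delta(i,i;2)$.

*Proof.* Let $F=F_i$. Both sides are empty if $|F|\le1$. Otherwise $\Omega(i,i;2)$ is the locus where $A_F$ has corank at least two. By (3.2), it is defined by the submaximal Pfaffians of a generic alternating matrix of odd size. This matrix is $\omega_F$ if $|F|$ is odd. If $|F|$ is even, it is $\omega_F$ with the border $v_F$ inserted in the middle.

These Pfaffians generate a prime ideal. Their initial terms are the antidiagonal terms, so they form a Gröbner basis [HT].

Write $u_d$ and $u_d^\pm$ for the variables of height $d$ with letters $i$ and $i\pm1$. The initial terms are
$$\prod_{d>h}u_d\prod_{d<h}u_d^\pm,\qquad h=|F|-1,\ |F|-3,\ \dots,\quad h\ge-1,$$
where the products run over the variables that exist. These monomials all vanish on $L_D$ exactly when $D$ contains boxes with letters $i-1$ and $i+1$, and also a box with letter $i$ that is higher than both.

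The shortest orthogonal Hecke words for $z(i,i;2)$ are $(i-1,i+1,i)$ and $(i+1,i-1,i)$. So this condition says that $\delta(D)\ge z(i,i;2)$. $\square$

**Theorem 3.5.** If $z$ is a bounded involution, then $X_z\cap\mathcal U_S\in\mathcal Y$ and its initial scheme is $\Delta(\mathbf i_S,z)$.

*Proof.* By (3.1) and Theorem 3.3, it suffices to show that $\Omega(a,b;m)\in\mathcal Y$ and $\operatorname{in}\Omega(a,b;m)=\Delta(a,b;m)$. Call this statement $C(g,m)$, where $g=b-a$. It is trivial when $g+m>n$. Equation (3.3) gives $C(0,1)$, and Lemma 2.2(a) then gives $C(1,1)$.

Suppose $g\ge2$, $g-1+m\le n$, and $C(g-1,m)$ holds. Let
$$\Omega'=\Omega(a,b;m)\qquad\text{and}\qquad\Omega''=\Omega(a+1,b-1;m+1),$$
and define $\Delta',\Delta''$ likewise. Lemma 2.2(b) applies both to $z_E$ and to $\delta(D)$. It shows that $\Omega'\cup\Omega''\in\mathcal Y$ and
$$\operatorname{in}(\Omega'\cup\Omega'')=\Delta'\cup\Delta''.$$

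If $\Omega'$ and $\Omega''$ are both nonempty, then neither contains the other, since their partitions are incomparable. So both lie in $\mathcal Y$. Their initial schemes are equidimensional and meet in $\operatorname{in}(\Omega'\cap\Omega'')$, which has smaller dimension than either. Hence no component of one initial scheme lies in the other. The same holds for $\Delta'$ and $\Delta''$, because the two involutions from Lemma 2.1 are incomparable.

The components of $\Delta'\cup\Delta''$ are therefore partitioned in two ways: into those of $\operatorname{in}\Omega'$ and $\operatorname{in}\Omega''$, and into those of $\Delta'$ and $\Delta''$. In each partition the two parts have codimensions $\gamma(g,m)$ and $\gamma(g-2,m+1)$, and
$$\gamma(g-2,m+1)-\gamma(g,m)=g-m-1.$$
The partitions agree if this difference is nonzero. They also agree if we already know that $\operatorname{in}\Omega'=\Delta'$ or that $\operatorname{in}\Omega''=\Delta''$.

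For $m=1$, the difference vanishes only when $g=2$, and Lemma 3.4 covers that case. So $C(g,1)$ holds for all $g$ by induction. Finally, if $C(g,m)$ holds for all $g$, then $\operatorname{in}\Omega'=\Delta'$ is known, and we obtain $C(g-2,m+1)$ for all $g\ge2$. $\square$

*Proof of Theorem 1.2(a,b).* By Lemmas 2.3 and 3.2, $\Delta(\mathbf i_S,z)$ is nonempty for some $S$, so $X_z$ is nonempty. By Theorem 3.5 and Lemma 2.4(a), $X_z$ is Cohen–Macaulay of pure codimension $\hat\ell(z)$. Each $X_w$ with $w>z$ has larger codimension, so $X_z^\circ$ is dense in $X_z$.

By Theorem 3.3, the intersection (3.1) is reduced. Each Schubert variety in it is cut out as a scheme by spinor coordinates [Ra], so the same is true of $X_z$. $\square$

**Example 3.6.** If $n=2$ then $X=\mathbb P^3$, and the $X_z$ are its fifteen coordinate subspaces.

Let $n=3$ and $S=\{1,2,3\}+6\mathbb Z$, so that $\mathbf i_S=135243$. Then
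$$P_1=v_1,\qquad P_3=v_1\omega_{23}-v_2\omega_{13}+v_3\omega_{12},\qquad P_5=v_3.$$
The involution $z=s_1s_3s_5$ has no fixed points. The ideal of $X_z$ in this chart is $(v_1,v_3,v_2\omega_{13})$, so $X_z$ is reducible.

## 4 Singularities

### 4.1 Open strata

**Lemma 4.1.** Let a vector group $H$ act on a variety $W$. Let $\theta$ be a regular function such that $h\mapsto\theta(hE)$ is affine-linear and nonconstant for each $E\in W$. Let $W_0=\{\theta=0\}$. If $W$ is irreducible then so is $W_0$. A point of $W_0$ is smooth if its orbit contains a smooth point of $W$.

*Proof.* The scheme $\{(h,E):\theta(hE)=0\}$ is an affine space bundle over $W$. The map $(h,E)\mapsto(h,hE)$ identifies it with $H\times W_0$. $\square$

**Proposition 4.2.** If $z$ is bounded and has a fixed point, then $X_z^\circ$ is smooth and irreducible.

*Proof.* We induct on $\hat\ell(z)$. The stratum $X_1^\circ$ is open in $X$. For $z\ne1$ there are two cases.

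*Case 1: $z$ has a descent $i$ with $z(i)\ne i+1$.* Let $z'=s_izs_i$, which is covered by $z$ and has a fixed point. Let $c\in H=\Bbbk$ act by the substitutions
$$\xi_{i+1}\mapsto\xi_{i+1}+c\,\xi_i,\qquad\xi_{i+n}\mapsto\xi_{i+n}-c\,\xi_{i+n+1},$$
which preserve $Q$.

This action preserves the span of any interval of the $\xi_j$ that neither starts at $i+1$ nor ends at $i+n$, modulo $N$. So it preserves $\nu_{z_E}(a,b)$ for $a,b\not\equiv i$, and hence the double coset $\langle s_i\rangle z_E\langle s_i\rangle$. The only involutions in the double coset of $z$ are $z$ and $z'$. Therefore $H$ acts on $O=X_z^\circ\cup X_{z'}^\circ$, which is open in $X_{z'}$.

Let $q=z(i+1)+n$. Since $z$ is bounded and $z(i+1)\ne i$, we have $q\not\equiv i+n$. So the subspaces
$$\Sigma=\operatorname{span}(\xi_{i+2},\dots,\xi_q)\qquad\text{and}\qquad\Sigma+\operatorname{span}(\xi_i,\xi_{i+1})$$
of $E^*$ are preserved by $H$ and have constant dimensions on $O$. On $X_z^\circ$ we have $\xi_{i+1}\in\Sigma$ and $\xi_i\notin\Sigma$, so these dimensions differ by one. On $X_{z'}^\circ$ we have $\xi_{i+1}\notin\Sigma$, because $z'(i+1)>z(i+1)$.

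Let $W\subset O$ be the open set where $\xi_i\notin\Sigma$. Define $\theta$ on $W$ by $\xi_{i+1}\equiv\theta\,\xi_i$ modulo $\Sigma$. Then $c\in H$ adds $c$ to $\theta$, and $W_0=X_z^\circ$. Every orbit meets $X_{z'}^\circ$, so Lemma 4.1 applies.

*Case 2: every descent $i$ of $z$ has $z(i)=i+1$.* Deleting these 2-cycles leaves a permutation with no descents. So $z=\prod_{i\in D}s_i$ for a set $D$ with no two adjacent elements, and $X_z^\circ$ is the locus where $P_i=0$ exactly for $i\in D$.

Since $z$ has a fixed point, some $i\in D$ has $i+2\notin D$. By cyclic symmetry we may assume $1\in D$ and $0,2,3\notin D$. Then $X_z^\circ\subset\mathcal U_S$ for $S=[1,n]+N\mathbb Z$. In this chart, for $0\le j\le n$,
$$P_j=\operatorname{Pf}([1,j])\qquad\text{and}\qquad P_{n+j}=\operatorname{Pf}([j+1,n]).$$

Let $H$ be the group of matrices that add multiples of rows 2 and 3 to row 1. (When $n=2$, ignore row 3 and $v_3$.) It acts by $(\omega,v)\mapsto(h\omega h^T,hv)$ and fixes every $P_j$ except possibly $P_1$ and $P_2$. So it acts on
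$$W=\{E\in X_{z'}\cap\mathcal U_S:(v_2,v_3)\ne0\},\qquad\text{where }z'=zs_1.$$

Take $\theta=P_1=v_1$. On $X_z^\circ$ we have $v_1=0$ and $P_3\ne0$, which forces $(v_2,v_3)\ne0$. So $X_z^\circ$ is open in $W_0$. For $E\in X_z^\circ$, a general point in the orbit of $E$ has $P_1P_2\ne0$ and therefore lies in $X_{z'}^\circ$. Lemma 4.1 applies again. $\square$

### 4.2 Closed strata

*Proof of Theorem 1.2(c).* By Proposition 4.2, $X_z$ is irreducible and is smooth away from $\partial=\bigcup_{w>z}X_w$. Since $X_z$ is Cohen–Macaulay, normality will follow if $X_z$ is smooth at a general point of each component $C$ of $X_w$, for each $w$ covering $z$.

Choose a chart meeting $C$. Then $\operatorname{in}C$ contains a component $L_D$ of $\Delta(\mathbf i_S,w)$. By Lemma 2.4(c), $\operatorname{in}X_z$ is smooth at a general point of $L_D$. In the flat Gröbner family of $X_z$, the smooth locus of the map to $\mathbb A^1$ is open. It meets the irreducible Gröbner family of $C$, so it meets that family over a nonzero parameter. This proves normality.

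For each $i$, the greedy basis of $E^*$ chosen from $\xi_i,\xi_{i+1},\dots$ depends only on $z_E$. Let $\Pi$ be the product of the $N$ Plücker coordinates of these bases for $z_E=z$. It is nonzero on $X_z^\circ$. It vanishes on $X_w^\circ$ for $w>z$, since some interval of the $\xi_j$ has smaller rank there. So its zero set on $X_z$ is $\partial$.

Suppose the characteristic is $p$, and let $\Gamma$ be the coordinate ring of $X_z$ in a chart. By Theorem 3.3, $\Gamma$ has a splitting $\psi$ compatible with $\partial$. Apply [BK, Theorem 1.4.10] on the smooth locus and use normality. This shows that $u\mapsto\psi^e(u/\Pi)$ maps $\Gamma$ to $\Gamma$ when $e$ is large. This map sends $\Pi$ to $1$, and $\Gamma[1/\Pi]$ is regular. Hence $\Gamma$ is strongly $F$-regular [HH].

In characteristic zero, $X_z$ reduces modulo all large primes to the variety just considered. So it has rational singularities by [Sm]. $\square$

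## 5 $K$-theory classes

### 5.1 Labelled matchings

Let $T$ be the maximal torus of $SO(V)$ that scales the $e_i$. Write the character of $e_i$ as $1-t_i$, and define
$$a\oplus b=a+b-ab,\qquad a\ominus b=\frac{a-b}{1-b},\qquad\ominus b=0\ominus b.$$
Then $t_{i+n}=\ominus t_i$. Let $R=\mathbb Q[[t_1,\dots,t_n]]$, with maximal ideal $\mathfrak m$.

From now on, $\mathcal M$ denotes the quotient of $\mathcal M\otimes R$ by the span of the $M_z$ with $z$ unbounded. Let $\tau$ be the shift $i\mapsto i+1$. It acts on $\mathcal M$ by moving every cycle one step to the right.

Give the box $(j,j)$ the parameter $t_{a_j}$, and the box $(j,k)$ with $j<k$ the parameter $t_{a_j}\oplus t_{a_k}$. These are the $K$-polynomials of the coordinate hyperplanes of $\mathcal U_S$. By Theorem 3.5 and Lemma 2.4(b), the restrictions of the equivariant classes to the fixed point $V_S$ satisfy
$$\Psi_S:=\sum_z[\mathcal O_{X_z}]\big|_{V_S}\,M_z=M_1\prod_{\text{boxes}}h_{\text{letter}}(\text{parameter}).\tag{5.1}$$
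We compare these vectors for different $S$ using the relations of Fomin and Kirillov [FK]:
$$h_i(a)h_i(b)=h_i(a\oplus b),\qquad h_i(a)h_{i+1}(a\oplus b)h_i(b)=h_{i+1}(b)h_i(a\oplus b)h_{i+1}(a).$$

Let $G$ be the group generated by $\tau$ and the $s_i$. A *labelling* is an $N$-periodic sequence $u=(u_i)$ in $\mathfrak m$, and $G$ acts on labellings on the right by moving positions. The relations above show that $G$ acts on pairs $(\mu,u)$ with $\mu\in\mathcal M$ by
$$(\mu,u)\,s_i=\bigl(\mu\,h_i(u_{i+1}\ominus u_i),\ us_i\bigr),\qquad(\mu,u)\,\tau=(\mu\tau,\ u\tau).$$
A *labelled matching* is a pair $(w,u)$, where $w\in\tilde S_N$ is a fixed-point-free involution and $u_{w(i)}=\ominus u_i$ for all $i$. The group $G$ also acts on these by moving positions. Let $\Theta=s_2s_4\cdots s_N$.

**Lemma 5.1.** There is an $\mathcal M$-valued function $\Psi(w,u)$ on labelled matchings such that $\Psi(\Theta,u)=M_1\prod_{j=1}^nh_{2j}(u_{2j})$ and the map $(w,u)\mapsto(\Psi(w,u),u)$ is $G$-equivariant. Moreover, $\Psi_S=\Psi(z_S,t)$.

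*Proof.* The group $G$ is transitive on fixed-point-free involutions. So it suffices to check that the formula for $\Psi(\Theta,u)$ is equivariant under the stabilizer of $\Theta$. This stabilizer is generated by $\tau^2$, the $s_{2j}$, and the elements $s_{2j+1}s_{2j}s_{2j+2}s_{2j+1}$.

The claim is clear for $\tau^2$. For $s_{2j}$ it follows from $h_{2j}(a)h_{2j}(\ominus a\ominus a)=h_{2j}(\ominus a)$.

For the last generator, number the four positions involved $1,2,3,4$, with labels $(a,\ominus a,b,\ominus b)$. Let $\sigma=a\oplus b$ and $\rho=b\ominus a$. After moving two factors to the other side, the identity we need is
$$M_1h_1(a)h_3(b)h_2(\sigma)h_1(\rho)=M_1h_3(a)h_1(b)h_2(\sigma)h_3(\rho).$$
In one-line notation, the left side expands to
$$\begin{aligned}&M_{1234}+b\,(M_{2134}+M_{1243})+b^2M_{2143}\\&\quad+\sigma\,(M_{1324}+bM_{3214}+bM_{1432}+abM_{3412})+b\sigma\rho\,(M_{4231}+aM_{4321}).\end{aligned}$$
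This is invariant under the symmetry exchanging $s_1$ and $s_3$, so it equals the right side.

Finally, in the proof of Lemma 3.2, label the two ends of cycle $j$ by $t_{a_j}$ and $\ominus t_{a_j}$. The box $(j,k)$ with $j<k$ then contributes a factor with argument $t_{a_k}\oplus t_{a_j}$. The process ends at $(z_S,t)$, so (5.1) equals $\Psi(z_S,t)$. $\square$

### 5.2 Commuting operators

Define a polynomial in $x$ of degree less than $N$, with coefficients in $\operatorname{End}\mathcal M$, by
$$B(x;t)=\sum_{J\subsetneq\mathbb Z/N}\ \prod_{j\in J}(x\ominus t_j)\ U_J\,\tau^{-1}.$$

**Lemma 5.2.** The coefficients of $B(x;t)$ commute. If $i\notin S$ and $S'$ is obtained from $S$ by replacing the residue class of $i+n$ with that of $i$, then $\Psi_S\,B(t_i;t)=\Psi_{S'}$.

*Proof.* The element $g_i=s_{i-1}s_{i-2}\cdots s_{i-N+1}\tau^{-1}$ moves each position congruent to $i$ down by $N$ and fixes the others. It fixes the labelling $t$, and acts on the first entry of $(\mu,t)$ by
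$$h_{i-1}(t_i\ominus t_{i-1})\cdots h_{i-N+1}(t_i\ominus t_{i-N+1})\,\tau^{-1}=B(t_i;t).$$
The $g_i$ commute, so the $N$ operators $B(t_i;t)$ commute. The first claim follows by interpolation.

The element $g_i$ changes the cycle $(i-n,i)$ to $(i-N,i-n)$. So it takes $(z_S,t)$ to $(z_{S'},t)$, and the second claim follows from Lemma 5.1. $\square$

*Proof of Theorem 1.3.* Let $\hat K=K_T(X)\otimes_{K_T(\mathrm{pt})}R$. This is a free $R$-module of finite rank with $\hat K/\mathfrak m\hat K=K(X)\otimes\mathbb Q$. Restriction to the fixed points embeds it as a closed subring of $\prod_SR$. The class $p_r(\mathcal E)$ restricts at $V_S$ to $\sum_{a\in S/N\mathbb Z}t_a^r$. Let $\Psi=\sum_z[\mathcal O_{X_z}]M_z\in\hat K\otimes_R\mathcal M$.

Modulo $\mathfrak m$ we have $B(x;t)\equiv B(x)\tau^{-1}$, and $\tau^N=1$ on $\mathcal M$. By Hensel's lemma, the algebra $R[B(0;t)]$ contains an idempotent $\pi$ congruent to $\frac1N\sum_{k=0}^{N-1}\tau^k$. On $\mathcal M\pi$, the operator $B(x;t)$ is congruent to the identity modulo $(\mathfrak m,x)$. It therefore has a logarithm $L(x)=\sum_{r\ge0}L_rx^r$ there, with commuting coefficients.

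Let $S,S',i$ be as in Lemma 5.2. That lemma gives
$$\Psi_{S'}\pi=\Psi_S\pi\exp L(t_i)\qquad\text{and}\qquad\Psi_S\pi=\Psi_{S'}\pi\exp L(t_{i+n}).$$
Hence $L(t_i)+L(t_{i+n})$ kills $\Psi_S\pi$, and
$$\Psi_{S'}\pi=\Psi_S\pi\,\exp\bigl(\tfrac12L(t_i)-\tfrac12L(t_{i+n})\bigr).$$
It follows that $\Psi_S\pi\exp\bigl(-\frac12\sum_{a\in S/N\mathbb Z}L(t_a)\bigr)$ does not depend on $S$. So there is a vector $\mu\in\mathcal M\pi$ with
$$\Psi\pi=\mu\,\exp\Bigl(\tfrac12\sum_{r\ge1}L_r\,p_r(\mathcal E)\Bigr).\tag{5.2}$$

Now reduce modulo $\mathfrak m$, writing a bar for the reduction. Restricting (5.2) to a fixed point shows that $\bar\mu=M_1$. The cyclic shift of the $\xi_i$ permutes the $X_z$ according to $\tau$. Up to sign it lies in the connected group $SO(V)$, so it acts trivially on $K(X)$. Thus $\bar\Psi$ is $\tau$-invariant and $\bar\Psi\bar\pi=\bar\Psi$. Therefore
$$\sum_z[\mathcal O_{X_z}]M_z=M_1\exp\Bigl(\sum_{r\ge1}\bar L_r\cdot\tfrac12p_r(\mathcal E)\Bigr).$$
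On $\tau$-invariant vectors we have $\sum_r\bar L_rx^r=\log B(x)$. So Definition 1.1 can be written as
$$\sum_zGP^{\mathsf O}_z\,M_z=M_1\exp\Bigl(\sum_{r\ge1}\bar L_r\,p_r\Bigr).$$
Applying $\phi$ to this identity proves the theorem. $\square$

### 5.3 Applications

We first compare $\phi$ with the map of [IN, §8], which sends $GP_\lambda$ to the Schubert class. That map is the nonequivariant limit of the following one. Fix a transversal $S_0$, and send a symmetric series $F$ to the class whose restriction at $V_S$ is $F(t_a:a\in(S\setminus S_0)/N\mathbb Z)$.

The series in question satisfy $F(t,\ominus t,x_1,x_2,\dots)=F(x_1,x_2,\dots)$. They are thus unchanged when any fixed scalar multiple of $t^r+(\ominus t)^r$ is added to each $p_r$. So the same value is obtained by substituting
$$p_r\mapsto\tfrac12\sum_{a\in S/N\mathbb Z}t_a^r-\tfrac12\sum_{a\in S_0/N\mathbb Z}t_a^r.$$
Modulo $\mathfrak m$, this substitution is $\phi$.

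*Proof of Corollary 1.4.* Take $\Bbbk=\mathbb C$. Brion [Br] proved that if an irreducible subvariety of a flag variety has rational singularities, then the Schubert coefficients of its structure sheaf alternate in sign with codimension. Apply this to $X_z$, using Theorems 1.2(c) and 1.3. $\square$

*Proof of Theorem 1.5.* View $y$ as an element of $\tilde S_N$ fixing $n+1,\dots,N$, and let $S=[1,n]+N\mathbb Z$. For $E\in\mathcal U_S$ and $1\le a\le b\le n$ we have
$$\nu_{z_E}(a,b)=a-\operatorname{rank}A_{[a][b]}\qquad\text{and}\qquad\nu_y(a,b)=a-\operatorname{rank}y_{[a][b]}.$$
Up to translation by $N$, all other values $\nu_y(a,b)$ with $a\le b$ are zero. Hence $Z_y=X_y\cap\mathcal U_S$, and this set contains the origin. Theorems 1.2 and 1.3 now give every claim except the formula for the $K$-polynomial.

Index $S$ so that $a_j=j$ for $1\le j\le n$. The boxes are then the pairs $1\le j\le k\le n$, with letters $j+k-1$. Up to commuting letters, $\mathbf i_S$ is the usual pipe dream reading word of this triangle. By (5.1), the $K$-polynomial of $Z_y$ is
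$$\sum_{\delta(D)=y}(-1)^{|D|-\hat\ell(y)}\prod_{(j,j)\in D}t_j\prod_{(j,k)\in D,\ j<k}(t_j\oplus t_k).$$
This is the pipe dream formula for $\hat{\mathfrak G}_y(t_1,\dots,t_n)$ proved in [MP2, §4]. $\square$

**Remark 5.3.** Every Richardson variety for the opposite isotropic flags $(V_{[1,j]})_j$ and $(V_{[n+1,n+j]})_j$ is an irreducible union of strata, by Proposition 3.1. It is therefore some $X_z$. So all $K$-theoretic Littlewood–Richardson coefficients of $X$ occur among the Schubert coefficients of the classes $\phi(GP^{\mathsf O}_z)$.

**Remark 5.4.** In characteristic two, the map $(\omega,v)\mapsto\omega+vv^T$ is a bijection onto the symmetric matrices. Then $Z_y$ is the reduced preimage of the symmetric matrix Schubert variety of $y$, the matrix counterpart of an $\mathrm O_n$-orbit closure. In this sense $GP^{\mathsf O}_y$ does come from orthogonal orbit closures, once one takes square roots of the diagonal entries in characteristic two and removes the resulting nilpotents.
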